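# The Valence Bond Evolution Equation of the Spin ½ Heisenberg Model in the Thermodynamical Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mütter's evolution equation governs the expectation values of the Boltzmann factor in monomer valence bond states. We compute their cluster averages exactly, to all orders, in the thermodynamical limit of a unique equilibrium phase. The averages converge if and only if the sum $B$ of the squared spin correlators is less than one. At high temperatures their limit is the solution of the evolution equation on almost all configurations. For $B>1$ the partition function condenses on an exponentially small fraction of the configurations. Condensation is proven for the hypercubic antiferromagnet at low temperatures in every dimension $d\ge2$.

## 1. Introduction

In 1993 Mütter [1] found a closed linear equation for the expectation values $f(\beta,K)$ of the Boltzmann factor in Hulthén's monomer valence bond states $|K\rangle$ [2]. The partition function is a sum of these numbers. On $V$ sites there are $(V-1)!!$ of them in the singlet sector alone. He therefore proposed the monomer dimer cluster expansion, which replaces $f(\beta,K)$ by its average over configurations with the same numbers of dimers, monomer pairs and larger clusters.

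Karbach et al. [3] solved the lowest order of this approximation. Their specific heat has the right behavior at high temperatures but not at low ones. Later work on valence bonds concentrated on Monte Carlo sampling on bipartite lattices [4]. A related closed system was found for stationary density matrices [5]. For small $|\beta|$, general methods give a convergent series for each $\log f(\beta,K)$ [6]. To my knowledge two questions have remained open:

- Which clusters determine $f(\beta,K)$, and with which weights?
- When does the expansion converge, and when does it represent $f(\beta,K)$?

In this paper I prove the following for exchange couplings of finite range, frustrated or not.

- In a unique equilibrium phase, the averages over rings and chains of valence bonds have an exact product form at every order and every temperature.
- These averages converge if and only if $B=\sum_{r\ne0}\langle\sigma^3_0\sigma^3_r\rangle^2<1$.
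- At high temperatures the rings and chains give $f(\beta,K)$ itself, with mean relative error $O(1/V)$.
- For $B>1$, $f(\beta,K)$ exceeds its average exponentially on the configurations that carry the partition function.

Several ideas come from the theory of classical random graphs. Conditioning on short cycles is due to Robinson, Wormald and Janson [7]. The condition $B<1$ is an analogue of the Kesten–Stigum bound [8]. The condensation proof adapts the interpolation method [9] to quantum states and singlet projections.

Section 2 expresses valence bond probabilities through spin correlators. The clusters are defined in section 3 and the expansion is summed in section 4. Sections 5 and 6 treat high and low temperatures. The proofs are completed in appendices A–D.

## 2. Valence Bond Probabilities in the Spin $S$ Sector

We take a periodic lattice with $V=L^d$ sites, $L$ even, and

$$H=\sum_{\{x,y\}}J(x-y)\,(1-\vec\sigma_x\cdot\vec\sigma_y),\tag{2.1}$$

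where $J$ is real, even and of finite range. As in [1], the Boltzmann factor is $e^{\beta H}$, so that $\beta J>0$ is antiferromagnetic.

A configuration $K$ divides the sites into $2S$ monomers and $v=V/2-S$ valence bonds of arbitrary length. The state $|K\rangle$ has a singlet on each bond and an up spin on each monomer. Its projection operator is

$$P(K)=2^{-V}\prod_{[x,y]\in K}(1-\vec\sigma_x\cdot\vec\sigma_y)\prod_{z\ \rm monomer}(1+\sigma^3_z),\tag{2.2}$$

and $f(\beta,K)={\rm tr}\,P(K)e^{\beta H}$. For unit nearest neighbour couplings, $f$ is the unique solution with $f(0,K)=1$ of the evolution equation [1]

$$\partial_\beta f(\beta,K)=(dV+3N_1-N_2)f(\beta,K)+\sum_{\langle x,y\rangle}\big(f(\beta,Q_+K)-f(\beta,Q_-K)\big).\tag{2.3}$$

Here $N_1$ counts the dimers (nearest neighbour bonds) and $N_2$ the neighbouring monomer pairs. The sum runs over the remaining neighbour pairs, and $Q_\pm$ are the two reconnections at $x,y$. Our proofs use only the definition of $f$.

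Let $\Pi_S$ project onto the highest weight vectors of spin $S$, and put $D_S={\rm tr}\,\Pi_S$. The completeness relation of [1] reads

$$\sum_KP(K)=a(v,2S)\,\Pi_S,\qquad a(v,n)=\frac{(v+n+1)!}{2^v(n+1)!}.\tag{2.4}$$

We write $Z={\rm tr}\,e^{\beta H}$ and $Z_S={\rm tr}\,\Pi_Se^{\beta H}$. The state with density matrix $\Pi_Se^{\beta H}/Z_S$ is called $\omega_V$. Two distributions of $K$ have to be distinguished:

- The uniform distribution, with average $\mathsf E$. By (2.4), $\bar f=\mathsf Ef=Z_S/D_S$.
- The thermal distribution $p(K)\propto f(\beta,K)$, which gives the share of $K$ in $Z_S$.

Fix $b\le v$ bonds and $m\le2S$ monomers on distinct sites. Let $O$ be the product of the corresponding brackets in (2.2). It is shown in appendix A that $K$ contains them with thermal probability

$$\frac{(2S+1)_m}{2^{b+m}(v+2S+1)_{b+m}}\,\big(\omega_V(O)-\delta\big),\qquad0\le\delta\le\frac{2^{2b+m}\,m}{2S-m+2},\tag{2.5}$$

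where $(n)_m=n!/(n-m)!$. A single bond thus has probability $\omega_V(1-\vec\sigma_x\cdot\vec\sigma_y)/(V+2S+2)$. This corrects the factor $V+2$ in eqs. (3.7), (3.12) and (4.6) of [1] for $S>0$.

Throughout the paper we consider the limit

$$V\to\infty,\qquad S/\sqrt V\to s<\infty,\qquad\beta\ \text{fixed}.\tag{2.6}$$

It includes every fixed $S$. It also includes the sectors that carry $Z$ when the uniform susceptibility is finite. For fixed $b$ and $m$ the probability (2.5) becomes

$$V^{-b-m/2}\big((2s)^m\omega_V(O)+o(1)\big),\tag{2.7}$$

uniformly in the positions of the sites.

Where stated, we assume:

**(U)** The translation invariant equilibrium state $\omega$ at $\beta$ is unique.

This holds for all $\beta$ in $d=1$, and for small $|\beta|$ in every dimension [10]. The state $\omega$ is then ergodic and invariant under spin rotations. We define

$$c(r)=\omega(\sigma^3_0\sigma^3_r),\qquad B=\sum_{r\ne0}c(r)^2.\tag{2.8}$$

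## 3. Rings and Chains

Consider $2k$ distinct sites $x_1,x_1+r_1,\dots,x_k,x_k+r_k$, with $k\ge1$. We call the pairs $\{x_i,x_i+r_i\}$ *links*. Suppose that $[x_i+r_i,x_{i+1}]$ is a bond of $K$ for each $i<k$. The sites then form

- a *ring*, if $[x_k+r_k,x_1]$ is a bond of $K$ as well;
- a *chain*, if $x_1$ and $x_k+r_k$ are monomers.

Descriptions that differ by reversal, or for rings by a cyclic shift, are identified. The *type* $\tau$ of a ring or chain is the resulting class of sequences $(r_1,\dots,r_k)$. Let $|\tau|$ be the number of sequences in this class, and $N_\tau(K)$ the number of clusters of type $\tau$ in $K$. We assign to each type an intensity and a weight:

$$\text{rings:}\qquad\lambda_\tau=\frac{|\tau|}{2k},\qquad w_\tau=3\prod_{i=1}^k(-c(r_i)),\tag{3.1}$$

$$\text{chains:}\qquad\lambda_\tau=2s^2|\tau|,\qquad w_\tau=-\prod_{i=1}^k(-c(r_i)).\tag{3.2}$$

For $s=0$, chains are absent with probability tending to one, and their types are omitted.

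Let $T_\ell$ contain the types with $k\le\ell$ and all $|r_i|\le\ell$. The average of order $\ell$ is

$$f_\ell(\beta,K)=\mathsf E\big[f\,\big|\,N_\tau=N_\tau(K)\text{ for all }\tau\in T_\ell\big].\tag{3.3}$$

Order one fixes the numbers of dimers and monomer pairs in each direction. Higher orders involve long valence bonds whose end points lie close to each other. Compact clusters such as neighbouring dimer pairs need not be listed: by (2.7) their expected number tends to zero.

## 4. The Cluster Expansion to All Orders

Assume (U). It is proven in appendix A that the $N_\tau$ become independent Poisson variables in the limit (2.6). Their means are

$$\lambda_\tau\quad\text{(uniform distribution)},\qquad\lambda_\tau(1+w_\tau)\quad\text{(thermal distribution)}.\tag{4.1}$$

Now $f_\ell/\bar f$ is the ratio of the thermal to the uniform probability of the given cluster numbers. Hence, for every $\ell$ and all fixed $N_\tau$,

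$$\frac{f_\ell}{\bar f}\longrightarrow W_\ell=\prod_{\tau\in T_\ell}(1+w_\tau)^{N_\tau}e^{-\lambda_\tau w_\tau}.\tag{4.2}$$

For the nearest neighbour model, with $c_1$ the correlator at distance one, the averages of [1] therefore obey

$$\frac{f(\beta,N_1,N_2)}{\bar f}\longrightarrow(1-3c_1)^{N_1}(1+c_1)^{N_2}\,e^{\,dc_1(3-4s^2)}.\tag{4.3}$$

Next we let $\ell\to\infty$. For independent Poisson variables with means $\lambda_\tau$, the factors in (4.2) are independent and have mean one. So $W_\ell$ is a martingale, with

$$\mathsf EW_\ell^2=\exp\sum_{T_\ell}\lambda_\tau w_\tau^2,\qquad\mathsf E\sqrt{W_\ell}=\exp\Big(-\tfrac12\sum_{T_\ell}\lambda_\tau\big(\sqrt{1+w_\tau}-1\big)^2\Big).\tag{4.4}$$

Since $-1\le w_\tau\le3$, we have $(\sqrt{1+w_\tau}-1)^2\ge w_\tau^2/9$. Both expressions are therefore controlled by

$$\sum_\tau\lambda_\tau w_\tau^2=\sum_{k\ge1}\Big(\frac9{2k}+2s^2\Big)B^k.\tag{4.5}$$

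This gives a sharp criterion.

- For $B<1$, $W_\ell$ converges almost surely and in mean square to a limit $W$ with $\mathsf EW=1$ and
$$\mathsf EW^2=(1-B)^{-9/2}\exp\frac{2s^2B}{1-B}.\tag{4.6}$$
- For $B\ge1$, $W_\ell\to0$ in probability although $\mathsf EW_\ell=1$. The expansion does not converge in the mean.

In the second case also $f/\bar f\to0$ in probability under the uniform distribution. Indeed, Jensen's inequality gives $\mathsf E\sqrt{f/\bar f}\le\mathsf E\sqrt{f_\ell/\bar f}$. By (4.1) the right hand side tends to $\mathsf E\sqrt{W_\ell}$, which is arbitrarily small for large $\ell$.

## 5. Solution of the Evolution Equation at High Temperatures

We now turn from the averages to $f$ itself. Let $c_V(r)$ be the correlator in the finite volume state $e^{\beta H}/Z$. Define

$$\Xi(K)=\sum_{\Gamma}\prod_{\gamma\in\Gamma}w(\gamma).\tag{5.1}$$

The sum extends over all families $\Gamma$ of rings and chains of $K$ without common sites, including the empty family. Links of any length are allowed, and the weights (3.1), (3.2) are taken with $c_V$.

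There is a $\beta_0>0$, depending only on $J$ and $d$, such that for $|\beta|\le\beta_0$

$$f(\beta,K)=2^{-V}Z\,\big(\Xi(K)+\Delta(K)\big),\qquad\mathsf E|\Delta|\le C/V.\tag{5.2}$$

The constant $C$ depends only on an upper bound for $S/\sqrt V$. Moreover,

$$\lim_{\ell\to\infty}\limsup_{V\to\infty}\frac{\mathsf E|f-f_\ell|}{\bar f}=0,\tag{5.3}$$

$$\frac{2^V\bar f}{Z}\longrightarrow\chi^{-3/2}\exp\big(2s^2(1-\chi^{-1})\big),\qquad\chi=1+\sum_{r\ne0}c(r).\tag{5.4}$$

These three statements are proven in appendix B. They have the following consequences.

- The cluster expansion converges to the exact solution of (2.3), and $f/\bar f$ tends to $W$ in distribution.
- The spin $S$ enters (5.1) only through the chains. A fixed number of monomers therefore has no effect on almost all configurations. For such configurations and temperatures this proves the conjecture at the end of section 4 of [1].
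- One random configuration gives $\log Z=\log f(\beta,K)+V\log2+O(1)$ in probability.

The last property is usually obtained from highly entangled random vectors. Random product states sample inefficiently, and specially arranged pair states have been proposed as an alternative [12]. Here a product of randomly placed singlets suffices.

Eq. (5.2) extends the loop rule for the overlap of two valence bond states [11]. If the Gibbs state is replaced by a product of singlets, then $c=-1$ on these singlets. Each loop contributes $1+3=4$, and the rule is recovered.

## 6. Condensation at Low Temperatures

Let $t(r)$ be real, even and of finite support, with $t(0)=0$ and $\sum_rt(r)^2=1$. Put

$$A_\alpha=\frac1V\sum_{x,r}t(r)\,\sigma^\alpha_x\sigma^\alpha_{x+r},\qquad\bar A=\tfrac13(A_1+A_2+A_3).\tag{6.1}$$

We consider the condition:

**(C)** For some such $t$ and some $\theta>1$, the probability of $\bar A<\theta$ in the state $\omega_V$ tends to zero.

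It is proven in appendix C that (C) implies, for some $\epsilon>0$,

$$p\big\{K:\ f(\beta,K)\ge e^{\epsilon V}\bar f\,\big\}\longrightarrow1.\tag{6.2}$$

By Markov's inequality these configurations form at most a fraction $e^{-\epsilon V}$ of all configurations. Yet they carry asymptotically the whole partition function.

Condition (C) holds in the following cases.

- Under (U), whenever $B>1$. Take $t$ proportional to $c$ on a large ball. By appendix A, $\bar A$ converges in mean square to $\sum t(r)c(r)>1$.
- For the nearest neighbour antiferromagnet in every $d\ge2$, at all sufficiently large $\beta$. This is proven in appendix D without (U). For $d=2$ it uses the certified energy bound of [13].

In $d=1$ the Bethe ansatz gives the ground state values [14]

$$|c(1)|,\dots,|c(7)|=0.59086,\ 0.24272,\ 0.20099,\ 0.13861,\ 0.12356,\ 0.09779,\ 0.08999.$$

These alone contribute $1.0011$ to $B$. Provided the thermal correlators tend to these values as $\beta\to\infty$, the chain condenses as well, although it has no thermal phase transition.

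Eq. (6.2) restricts every form of the monomer dimer cluster expansion. By (2.7), the densities of monomers and of bonds of bounded length vanish under both distributions. Nevertheless $f\ge e^{\epsilon V}\bar f$ on thermally typical configurations, while (6.2) forces $f/\bar f\to0$ on uniformly typical ones. Under (C), no function of the densities of monomer and dimer clusters can therefore represent $V^{-1}\log f(\beta,K)$.

## 7. Summary and Perspectives

The main results are the exact averages (4.2), the convergence criterion $B<1$, the solution (5.2) and the condensation (6.2). They replace the assumption of [1] that clusters determine $f(\beta,K)$ by a proof at high temperatures and a disproof at low temperatures.

Three limitations remain.

- The limit of the expansion has been identified with $f$ only for $|\beta|\le\beta_0$. I do not know whether this holds throughout $B<1$, or whether condensation can set in earlier.
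- The results concern the exact averages. The truncated differential equations of [1,3] involve a further approximation, whose convergence is not studied here. In (5.2), $Z$ and $c_V$ enter as input.
- Sectors with $S\gg\sqrt V$, and hence finite magnetizations, are not covered.

## Appendix A: The Statistics of Rings and Chains

*Eqs. (2.4) and (2.5).* The left hand side of (2.4) commutes with all permutations of the sites. It is supported on the range of $\Pi_S$, which is irreducible under them, so it is a multiple of $\Pi_S$. The constant follows from the trace: there are $V!/((2S)!\,v!\,2^v)$ configurations, and $D_S=(2S+1)V!/(v!\,(v+2S+1)!)$.

Now sum $P(K)$ over the configurations containing the given bonds and monomers. By (2.4) the result is

$$a(v-b,2S-m)\,2^{-2b-m}\,O\otimes\Pi',$$

where $\Pi'$ is the highest weight projector of spin $S'=S-m/2$ on the remaining sites.

Let $\psi$ be a unit vector in the range of $\Pi_S$. Let $\psi'$ be its partial scalar product with the given singlets and up spins. Then $\|\psi'\|^2=2^{-2b-m}\langle\psi|O|\psi\rangle$, and $\psi'$ has $S^3=S'$. From $S^+\psi=0$ we get $\|S^+\psi'\|^2\le m$. On vectors with $S^3=S'$ orthogonal to the range of $\Pi'$ one has $S^-S^+\ge2S'+2$. Hence

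$$\|(1-\Pi')\psi'\|^2\le\frac m{2S-m+2},$$

which yields (2.5).

*The sector state.* We first show, without (U), that

$$Z_S\ge e^{-o(V)}Z.\tag{A1}$$

Cut the lattice into two identical halves and detach $S$ corresponding sites from each. This deletes $o(V)$ terms of $H$, all commuting with $\Pi_S$. It therefore changes $Z$ and $Z_S$ only by factors $e^{o(V)}$.

If $Z'$ is the partition function of one half, some spin $j$ has $Z'_j\ge Z'/(V+1)^2$. Couple the spin $j$ multiplets of the two halves to singlets, and let the $2S$ detached spins point up. These states contribute $Z_j'^2$ to the sector, while the full trace is $2^{2S}Z'^2$. This proves (A1).

The entropy of $\omega_V$ plus $\beta\omega_V(H)$ equals $\log Z_S$. By (A1) and subadditivity of the entropy, every limit point of $\omega_V$ satisfies the Gibbs variational principle. Under (U) it follows that $\omega_V\to\omega$.

The lattice average of a local operator is an average of translates of its average over a fixed box. By ergodicity the box average has small variance in $\omega$ when the box is large. The triangle inequality then shows that lattice averages converge in mean square, in the states $\omega_V$, to their expectations in $\omega$. With $\sigma^0=1$ we obtain

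$$\frac1V\sum_x\sigma^\mu_x\sigma^\nu_{x+r}\longrightarrow\begin{cases}1&\mu=\nu=0,\\c(r)&\mu=\nu\ne0,\\0&\mu\ne\nu.\end{cases}\tag{A2}$$

Since these operators are bounded, the expectations of their products factorize in the limit.

*The Poisson limit.* A joint factorial moment of the $N_\tau$ is the expected number of ordered tuples of distinct clusters of given types. There are two kinds of tuples.

- *Overlapping tuples.* Their union has one of finitely many shapes. Let it have $n$ sites, which the links join into $g$ components. There are $O(V^g)$ placements, each of probability $O(V^{-n/2})$ by (2.7). If every component were a single link, two clusters sharing a site would coincide, as one sees by following links and bonds alternately. Hence $g<n/2$, and these tuples contribute $O(V^{-1/2})$.

- *Disjoint tuples.* By (2.7), each link brings one factor $1/V$ and one sum over its position, and each chain brings a factor $4s^2$. Coinciding positions may be included at a cost $O(1/V)$. Expand $O$ in Pauli matrices and regroup them by links. Each link becomes an average (A2), so the index $\mu$ must be constant along each cluster. The index $0$ gives $1$. The indices $1,2,3$ on a ring, or the index $3$ on a chain, give $w_\tau$.

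A ring has $2k$ descriptions and a chain has two. Each cluster therefore contributes a factor $\lambda_\tau(1+w_\tau)$. These are the factorial moments of independent Poisson variables, which proves the thermal part of (4.1). The uniform part is the case $\beta=0$.

## Appendix B: The High Temperature Solution

Let $u(A,\alpha)$ be the joint cumulant of the operators $\sigma_x^{\alpha_x}$, $x\in A$, in the state $e^{\beta H}/Z$. Put $\|u(A)\|=\sum_\alpha|u(A,\alpha)|$. Cumulants of odd order vanish by time reversal. We claim that for small $|\beta|$

$$\sum_{|A|=2j}\|u(A)\|\le V\,100^{-j},\qquad\lim_{\ell\to\infty}\sup_V\sum_{|r|>\ell}|c_V(r)|=0.\tag{B1}$$

The cumulant $u(A,\alpha)$ is the coefficient of $\prod_{x\in A}h_x^{\alpha_x}$ in $\log\mathcal Z$, where

$$\mathcal Z=2^{-V}{\rm tr}\,e^{\beta H}\prod_x(1+\vec h_x\cdot\vec\sigma_x).$$

Allow complex sources with $|h_x^\alpha|\le30$. Collect the Taylor terms of $e^{\beta H}$ according to the couplings they contain. This writes $\mathcal Z$ as a gas of connected sets of couplings, with weight at most $91^2(e^{4|\beta|\max|J|}-1)$ per coupling.

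For small $|\beta|$ the Kotecký–Preiss theorem [15] gives

$$\log\mathcal Z=\sum_{\mathcal C}\varphi(\mathcal C),\qquad\sum_{\mathcal C\ni x}e^{|\mathcal C|}\sup_h|\varphi(\mathcal C)|\le1.$$

Here $\varphi(\mathcal C)$ depends only on the sources on the connected set $\mathcal C$ of sites. Cauchy's estimate bounds the first sum in (B1) by

$$(3/30)^{2j}\sum_{\mathcal C}2^{|\mathcal C|}\sup_h|\varphi(\mathcal C)|\le V\,100^{-j}.$$

It also shows that $c_V(r)$ decays exponentially, uniformly in $V$. This proves (B1). We choose $\beta_0$ small enough that (U) holds too, so that $c_V(r)\to c(r)$.

Now expand $X=2^Vf/Z$ by means of (2.2), and express the moments through cumulants. A term consists of a set $A$ that is a union of bonds and monomers of $K$, together with a partition of $A$ into blocks of even size. After summation over spin indices, its modulus is at most the product of $\|u\|$ over the blocks. The partitions into pairs give exactly $\Xi(K)$.

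Let $S\le s'\sqrt V$ and $|A|=2m$. A given division of $A$ into $2q$ monomers and $m-q$ bonds occurs in $K$ with uniform probability

$$\frac{(2S)_{2q}\,2^{m-q}(v)_{m-q}}{(V)_{2m}}\le(2s')^{2q}\Big(\frac{e^2}V\Big)^m.$$

We used $(V)_{2m}\ge(V/e)^{2m}$. The sum of $(2s')^{2q}$ over all divisions is the mean of $(g+2s')^{2m}$ for a standard Gaussian variable $g$. From $x^{2m}\le4^mm!\,e^{x^2/4}$ we conclude that $A$ is a union of bonds and monomers with probability at most

$$C\,m!\,(4e^2/V)^m.\tag{B2}$$

By (B1), the families of $k$ blocks with $2m$ sites in all have total weight at most $\binom{m-1}{k-1}V^k100^{-m}/k!$. Their expected contribution is therefore bounded by

$$C\binom{m-1}{k-1}\Big(\frac mV\Big)^{m-k}\varrho^m,\qquad\varrho=\frac{4e^2}{100}<\frac12.\tag{B3}$$

Since $m\le V/2$, the terms with $k<m$ sum to at most $CV^{-1}\sum_mm(2\varrho)^m$. This proves (5.2).

Let $\Xi_\ell$ keep only the families in (5.1) with at most $\ell$ links, all of length at most $\ell$. By (B3) with $k=m$ and the second part of (B1), $\sup_V\mathsf E|\Xi-\Xi_\ell|\to0$ as $\ell\to\infty$.

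In $\Xi_\ell$, replace $c_V$ by $c$ and allow distinct clusters to overlap. By appendix A the change tends to zero in the mean. The result is a polynomial $\Xi'_\ell$ in the $N_\tau$, $\tau\in T_\ell$. Hence

$$\lim_{\ell\to\infty}\limsup_{V\to\infty}\mathsf E|X-\Xi'_\ell|=0.\tag{B4}$$

The Poisson moments now give $\mathsf EX\to\exp\sum_\tau\lambda_\tau w_\tau$. The series converges absolutely by (B1), and

$$\sum_\tau\lambda_\tau w_\tau=\sum_{k\ge1}\Big(\frac3{2k}-2s^2\Big)(1-\chi)^k.$$

This is (5.4). Finally, $X$ differs from its conditional average by at most $2\mathsf E|X-\Xi'_\ell|$ in the mean. So (B4) yields (5.3).

## Appendix C: An Interpolation between Valence Bonds and Random Fields

Let $\rho$ be any density matrix, $0<\eta<1$, and

$$\kappa=1-\tfrac12\big(\sqrt{1+\eta}+\sqrt{1-\eta}\big)=\eta^2/8+O(\eta^4).$$

For independent uniform signs $\xi_x$ put $Y(\xi)={\rm tr}\,\rho\prod_x(1+\eta\xi_x\sigma^3_x)$. We first prove

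$$\mathsf E\sqrt{2^V{\rm tr}\,\rho P(K)}\le\exp\Big(\frac{4\kappa^2V}{(1-\kappa)^2}+O(\sqrt V)\Big)\,\mathsf E_\xi\sqrt Y,\tag{C1}$$

uniformly in $\rho$.

Place $i$ bonds $1-\vec\sigma_x\cdot\vec\sigma_y$ and $j$ fields $1+\eta\xi_x\sigma^3_x$ at random on distinct sites. Call their product $O$, and let $\Phi(i,j)$ be the mean of $\sqrt{{\rm tr}\,\rho O}$. The left hand side of (C1) is at most $2^S\Phi(v,0)$, and $\mathsf E_\xi\sqrt Y=\Phi(0,V)$. We may assume $\Phi(v,0)>0$.

If ${\rm tr}\,\rho O>0$, then $\langle\cdot\rangle={\rm tr}(\rho O\,\cdot)/{\rm tr}\,\rho O$ is a state on the $n=V-2i-j$ free sites. Put

$$u_{xy}=\langle\vec\sigma_x\cdot\vec\sigma_y\rangle,\qquad m_x=\langle\sigma_x^3\rangle,\qquad q=\frac1n\sum_xm_x^2.$$

We compare two ways of extending $O$.

- *A further field* multiplies $\sqrt{{\rm tr}\,\rho O}$ on average by a factor $\zeta$ with $1-\kappa q\le\zeta\le1$. This holds because $1-\frac12(\sqrt{1+y}+\sqrt{1-y})$ is a series in $y^2$ with positive coefficients.

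- *A further bond* multiplies it on average by the mean of $\sqrt{1-u_{xy}}$ over $x\ne y$. By Taylor's theorem, $\sqrt{1-u}\le1-u/2-u^2/8-u^3/16$ for all $u\le1$. The matrix $u_{xy}-m_xm_y$ is positive semidefinite, and $u_{xx}=3$. Hence $\sum u_{xy}\ge0$ and $\sum u_{xy}^2\ge n^2q^2$. The Schur product theorem gives $\sum u_{xy}^3\ge0$. After removal of the diagonal terms, the factor is at most
$$1-\frac{q^2}8+\frac9n\le2\zeta-1+8\kappa^2+\frac9n.$$

Average these bounds with the weight $\sqrt{{\rm tr}\,\rho O}$, and use $2\bar\zeta-1\le\bar\zeta^2$ for the averaged field factor. For $\phi=\log\Phi$ we get

$$\phi(i+1,j)\le2\phi(i,j+1)-\phi(i,j)+\frac{8\kappa^2+9/n}{(1-\kappa)^2}.\tag{C2}$$

A field changes $\phi$ by an amount between $-1$ and $0$. A bond raises it by at most $\log2$.

Put $h=\lfloor\sqrt V\rfloor$, $I=v-h$ and

$$\psi_i=\frac1h\sum_{l=0}^{h-1}\phi\big(i,2(I-i)+l\big),\qquad0\le i\le I.$$

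Insert (C2) into $\psi_{i+1}$. In every term $n\ge h$, and the second differences in $j$ telescope. This gives

$$\psi_{i+1}\le\psi_i+\frac{8\kappa^2+9/h}{(1-\kappa)^2}+\frac1h.$$

Also $\phi(v,0)\le\psi_I+2h$ and $\psi_0\le\phi(0,V)+2S+2h$. Summation over $i$ proves (C1).

*Bound on the field term.* Suppose that $\rho$ is supported where $A_3\ge\theta'>1$. Let $T=\sum_{\{x,y\}}t(x-y)\xi_x\xi_y$. The Schwarz inequality gives

$$\mathsf E_\xi\sqrt Y\le\big(\mathsf E_\xi e^{\lambda T}\big)^{1/2}\big(\mathsf E_\xi Ye^{-\lambda T}\big)^{1/2}.$$

For uniform signs, $T$ has mean zero and variance $V/2$. The weight $Y$ describes a mixture, over eigenvalues $\sigma_x^3$, of independent signs with means $\eta\sigma_x^3$. In each component of the mixture, $T$ has mean at least $\eta^2\theta'V/2$ and variance $V/2+O(\eta^2V)$.

For small $\lambda$, the higher cumulants contribute $O(\lambda^3V)$ to the logarithms. This is the high temperature expansion [15] for independent reference spins, and it is uniform in their means. The choice $\lambda=\theta'\eta^2/2$ gives

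$$\log\mathsf E_\xi\sqrt Y\le-V\big(\theta'^2\eta^4/16-O(\eta^6)\big).$$

The exponent in (C1) is $V(\eta^4/16+O(\eta^6))+O(\sqrt V)$. For a small fixed $\eta$ there is thus an $\epsilon>0$ such that, for large $V$,

$$\mathsf E\sqrt{2^V{\rm tr}\,\rho P(K)}\le e^{-\epsilon V}.\tag{C3}$$

Since $\Phi(v,0)$ is invariant under spin rotations of $\rho$, the same holds with $A_1$ or $A_2$ in place of $A_3$.

*Proof of (6.2).* Lattice averages of local operators are bounded, and their commutators have norm $O(1/V)$. Along subsequences, any finite set of them therefore has a classical joint limit distribution $\mu$ in the states $\omega_V$. Expectations of products of continuous functions converge to integrals over $\mu$, and linear operator inequalities hold $\mu$-almost surely.

Choose $1<\theta'<\theta$. Let $\gamma$ be continuous with values in $[0,1]$, equal to $1$ below $\theta'$ and to $0$ from $\theta$ on. Put $G_\alpha=\gamma(A_\alpha)$, and let $R$ be the square root of the density matrix of $\omega_V$. Then $R=R_0+R_1+R_2+R_3$, with

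$$R_1=(1-G_1)R,\quad R_2=(1-G_2)G_1R,\quad R_3=(1-G_3)G_2G_1R,\quad R_0=G_3G_2G_1R.$$

By (C), at least one $A_\alpha$ is $\mu$-almost surely at least $\theta$. Hence ${\rm tr}\,R_0R_0^\dagger\to0$. For $\alpha=1,2,3$, the operator $R_\alpha R_\alpha^\dagger$ has trace at most one and is supported where $A_\alpha\ge\theta'$.

Define

$$F(K)=\sqrt{D_S}\,\|R^\dagger|K\rangle\|,\qquad F_\alpha(K)=\sqrt{D_S}\,\|R_\alpha^\dagger|K\rangle\|.$$

Then $F^2=f/\bar f$ and $F\le F_0+F_1+F_2+F_3$. Eq. (2.4) gives $\mathsf EF_0^2\le{\rm tr}\,R_0R_0^\dagger$. Eq. (C3) and $D_S\le2^V$ give $\mathsf EF_\alpha\le e^{-\epsilon V}$ for $\alpha=1,2,3$. Therefore

$$p\{F^2<e^{\epsilon V}\}=\mathsf E\big[F^2;\,F^2<e^{\epsilon V}\big]\le\big({\rm tr}\,R_0R_0^\dagger\big)^{1/2}+3e^{-\epsilon V/2}\longrightarrow0.$$

## Appendix D: The Hypercubic Antiferromagnet

Let $z=2d$ and write $H=dV(1+3\hat a)$. We use Anderson's decomposition into stars [16]. For a site $x$, let $\vec M$ be the sum of $\vec\sigma_y$ over its neighbours, and put $Y=-\vec\sigma_x\cdot\vec M$.

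Then $\vec M^2=Y^2-2Y$. The eigenvalues of $Y$ are even integers, so $(Y-z)(Y-z-2)\ge0$. Together these give

$$\vec M^2\ge2zY-z(z+2).$$

Let $n(r)$ count the ordered pairs of distinct neighbours of the origin with difference $r$. One has $\sum_rn(r)^2=z(2z-3)$. Averaging over $x$, we obtain the operator inequality

$$\frac1{3V}\sum_{x,r}n(r)\,\vec\sigma_x\cdot\vec\sigma_{x+r}\ge\Sigma(\hat a),\qquad\Sigma(a)=2z^2a-\frac{z(z+5)}3.\tag{D1}$$

Let $a_\infty$ be the limit of the largest eigenvalue of $\hat a$, and let $a_0<a_\infty$. By (A1), the probability of $\hat a<a_0$ in $\omega_V$ is at most

$$2^V\exp\big(-3\beta dV(a_\infty-a_0)+o(V)\big).$$

It tends to zero when $3\beta d(a_\infty-a_0)>\log2$.

Assume $\Sigma(a_0)>0$ and put

$$B_0=za_0^2+\frac{\Sigma(a_0)^2}{z(2z-3)}.\tag{D2}$$

Define $t$ by $\sqrt{B_0}\,t(r)=-a_0$ for $|r|=1$, and $\sqrt{B_0}\,t(r)=\Sigma(a_0)n(r)/(z(2z-3))$ otherwise. Then $\sum t^2=1$. By (D1), $\bar A\ge\sqrt{B_0}$ almost surely in every joint limit distribution. So (C) holds if $B_0>1$, and it remains to choose $a_0$.

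- $d\ge4$. The Néel state gives $a_\infty\ge1/3$. Take $a_0=0.33$. Then $B_0>1.4$ for $d=4$, and already $za_0^2>1$ for $d\ge5$.

- $d=3$. We use the trial state of [17]. Rotate one sublattice by $\pi$ about the second axis, and apply $\prod_{\langle x,y\rangle}\exp(\frac i2\varphi P_xP_y)$, with $P=(\sigma^1+\sigma^2)/\sqrt2$, to the state with all spins up. For the appropriate sign of $\varphi$,
$$3\langle\hat a\rangle=\cos^{2z-2}\varphi+2|\sin\varphi|\cos^{z-1}\varphi.$$
With $|\sin\varphi|=0.1$ this gives $a_\infty>0.381$. For $a_0=0.38$ we get $B_0>1.39$.

- $d=2$. Chadha et al. [13] prove by a certified computation that the ground state energy per site of $\frac14\sum_{\langle x,y\rangle}\vec\sigma_x\cdot\vec\sigma_y$ is at most $-0.668047$ in the thermodynamical limit. This energy equals $-\frac32a_\infty$, so $a_\infty>0.4453$. For $a_0=0.445$ we get $B_0>1.04$.
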